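\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=35mm, vmargin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\title[Random subgroups of piecewise full groups]{Invariant random subgroups of locally compact piecewise full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
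\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Full}{\mathrm{F}}
\newcommand{\Al}{\mathrm{A}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\defbold}{\textbf}

\begin{document}

\begin{abstract}
Garrido and Reid proved that, for a large class of locally compact piecewise full groups $F$ of homeomorphisms of the Cantor space, the alternating full group $\Al(F)$ is simple and open and lies in every non-trivial normal subgroup. We extend this theorem from normal subgroups to invariant random subgroups. Almost every non-trivial such subgroup lies between $\Al(P)$ and the normaliser of $P$, for a unique closed piecewise full subgroup $P$ of finite covolume, and so has a simple monolith. In particular, in the Garrido--Reid class $\ms{A}$ every lattice is cocompact, and is an extension of a finitely generated simple group by a virtually abelian group.

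We give a local condition that forces $P=F$, which contains Zheng's theorem on Neretin groups as a special case. Some condition is needed: we show that Thompson's group $V$ is a cocompact lattice in a non-discrete simple group in $\ms{A}$.
\end{abstract}

\maketitle

\tableofcontents

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}

\subsection{Background and motivation}

\begin{defn}\label{defn:C}
Let $X$ be the Cantor space. For $G \le \Homeo(X)$, let $\Full(G)$ be the group of homeomorphisms that agree near each point with an element of $G$. We write $\ms{C}$ for the class of second-countable totally disconnected locally compact (\tdlc) groups $F \le \Homeo(X)$, possibly discrete, that are:
\begin{enumerate}[(a)]
\item \defbold{piecewise full}: $F = \Full(F)$;
\item \defbold{locally decomposable}: for each clopen partition of $X$, the rigid stabilisers of the parts generate an open subgroup carrying the product topology;
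\item \defbold{fully compressible}: if $Y$ and $Z$ are clopen sets other than $\emptyset$ and $X$, then $fY \subseteq Z$ for some $f \in F$.
\end{enumerate}
\end{defn}

Write $\Der(F)$ for the derived group of $F$ and $\Al(F)$ for Nekrashevych's alternating full group \cite{Nekra}. Our starting point is the main theorem of Garrido and Reid.

\begin{thm}[{\cite[Corollary 1.6, Theorems 1.7 and 8.3]{GR}}]\label{thm:GR}
Let $G \le \Homeo(X)$ be a non-discrete, compactly generated \tdlc group whose action is minimal, expansive and locally decomposable. Then $F = \Full(G)$ belongs to $\ms{C}$, and $\Al(F) = \Der(F)$ is open, compactly generated and abstractly simple. It is contained in every non-trivial normal subgroup of $F$.
\end{thm}

The groups lying between $\Al(F)$ and $F$, for $F$ as in this theorem, form the class $\ms{A}$. It is a large class: every non-discrete compactly generated simple \tdlc group with a faithful locally decomposable action is an open subgroup of a member of $\ms{A}$ \cite[Theorem 1.10]{GR}.

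An \defbold{invariant random subgroup} (IRS) of a locally compact group is a random closed subgroup whose law is invariant under conjugation \cite{AGV}. Examples are closed normal subgroups, random conjugates of lattices, and stabilisers of random points in probability measure preserving actions. A description of the IRSs of a group therefore includes a description of its closed normal subgroups, and usually lies deeper. The model is the Stuck--Zimmer theorem \cite{SZ} for simple Lie groups of higher rank.

For countable piecewise full groups there are results of this kind by Dudko--Medynets \cite{DM} and Zheng \cite{ZhengRist}. In the non-discrete case, Bader--Caprace--Gelander--Mozes \cite{BCGM} showed that Neretin's groups have no lattices, and Lederle \cite{Lederle} extended this to some of her coloured Neretin groups. The strongest earlier result we know is due to Zheng \cite{Zheng}: an IRS of any coloured Neretin group is almost surely trivial or contains the derived group. Her proof works with the finite quotients supplied by the tree, and she raises the problem of finding a more robust approach. The recent construction of $2^{\aleph_0}$ local isomorphism classes of compactly generated simple \tdlc groups \cite{Uncountable} shows how varied the local structure of such groups can be. Here we treat all of $\ms{C}$, with no assumption on the local structure.

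\subsection{Overall strategy}

Let $H$ be a non-trivial IRS. There are two main difficulties.
\begin{itemize}
\item In a non-discrete group, each fixed $g \neq 1$ may lie in $H$ with probability zero. We only know that $H$ meets some coset of a compact open subgroup with positive probability.
\item There is no tree, so we do not have the increasing union of compact open subgroups with symmetric quotients used in \cite{BCGM,Zheng}.
\end{itemize}
We keep the basic idea of \cite{BCGM}, that $k!$ outgrows every exponential. From a single contracting element we obtain copies of $\Sym(k)$ that normalise open subgroups of only exponential index in a fixed compact group. A counting argument then produces a non-trivial element of $H$ that fixes an open set pointwise.

A zero--one law upgrades this one element to the statement that $H$ is vigorous, in the sense of Bleak--Elliott--Hyde \cite{BEH}. This attaches a piecewise full group $P$ to $H$. Finally, by comparing $P$ on two disjoint copies of $X$ inside $X$, we obtain a random coset whose law is translation-invariant, and hence an invariant probability measure on $F/P$.

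\subsection{Main results}

The \defbold{monolith} of a group is the intersection of its non-trivial normal subgroups. A closed subgroup $P$ of $F$ has \defbold{finite covolume} if $F/P$ carries an $F$-invariant probability measure.

\begin{thm}[See Sections \ref{sec:covolume} and \ref{sec:discrete}]\label{thm:main}
Let $F \in \ms{C}$, and let $H$ be a random closed subgroup of $F$ whose law is invariant under conjugation by $\Al(F)$. Almost surely, either $H$ is trivial, or there is a unique closed subgroup $P \in \ms{C}$ of $F$ such that
\[
\Al(P) \le H \le \N_F(P).
\]
In the second case the following also hold almost surely.
\begin{enumerate}[(i)]
\item $P$ has finite covolume in $F$, and $\N_F(P)/P$ is compact.
\item The monolith of $H$ is $\Al(P) = \Der(P)$. It is abstractly simple, open in $P$ and fully compressible.
\item If $H$ is discrete, then $P$ is a cocompact lattice in $F$.
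\item If $\Al(F)$ is compactly generated and $P$ is cocompact, then $\Al(P)$ is compactly generated.
\end{enumerate}
\end{thm}

If $H$ is a fixed non-trivial closed normal subgroup, then $P$ is normal, so $P=F$ and we are back in the situation of Theorem~\ref{thm:GR}. The results of \cite{GR} are an input to our proof. We do not know whether $P$ is always cocompact, so compact generation is the one conclusion of Theorem~\ref{thm:GR} that we extend only conditionally.

Suppose $N$ has finite covolume in $G$. An IRS $H_0$ of $N$ \defbold{induces} the IRS $gH_0g\inv$ of $G$, where $gN \in G/N$ is chosen independently according to the invariant measure.

\begin{cor}\label{cor:classification}
Let $F \in \ms{C}$ and $\Al(F) \le G \le F$. Every ergodic IRS of $G$ other than the trivial subgroup is induced from an IRS of $\N_G(P)$ that almost surely contains $\Al(P)$. Here $P \in \ms{C}$ is a closed subgroup of finite covolume in $F$, unique up to conjugation by $G$.
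\end{cor}

Conversely, for each such $P$, every IRS of $\N_G(P)/\Al(P)$ induces an IRS of $G$. The group $\N_F(P)/\Al(P)$ is an extension of a discrete abelian group by a compact group. For lattices we obtain a normal subgroup theorem.

\begin{cor}\label{cor:lattices}
Let $\Gamma$ be a lattice in a group in $\ms{A}$. Then $\Gamma$ is cocompact, its monolith is an infinite finitely generated simple group, and the quotient by the monolith is virtually abelian.
\end{cor}

Whether proper subgroups $P$ occur can often be decided from an identity neighbourhood. For $k \ge 2$, a \defbold{$k$-cycle} is a homeomorphism of order $k$ that permutes $k$ disjoint non-empty clopen sets cyclically and fixes all other points. A compact open subgroup $U$ of $F$ \defbold{splits} at a clopen set $Y$ if every $u \in U$ with $uY=Y$ agrees on $Y$ with an element of $U$ supported in $Y$. We call $U$ \defbold{wreath-like} if every clopen partition has a $U$-invariant clopen refinement at all of whose parts $U$ splits.

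\begin{thm}[See Sections \ref{sec:discrete} and \ref{sec:rigid}]\label{thm:local}
Let $F \in \ms{C}$ and $\Al(F) \le G \le F$.
\begin{enumerate}[(i)]
\item If every identity neighbourhood of $F$ contains a cycle, then $G$ has no lattice, and an IRS of $G$ is almost surely trivial or non-discrete.
\item If $F$ has a wreath-like compact open subgroup, then an IRS of $G$ is almost surely trivial or contains $\Al(F)$.
\end{enumerate}
\end{thm}

Part (ii) contains the main theorem of \cite{Zheng}; see Example~\ref{ex:trees}. Its conclusion is false for general groups in $\ms{A}$.

\begin{thm}[See Section \ref{sec:thompson}]\label{thm:thompson}
For each $d \ge 2$, the Higman--Thompson group $V_d$ is a cocompact lattice in a piecewise full group in $\ms{A}$. In particular, Thompson's group $V = V_2$ is a cocompact lattice in a non-discrete, compactly generated, abstractly simple \tdlc group.
\end{thm}

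Simple lattices in non-discrete compactly generated simple groups were constructed by Le Boudec \cite[Theorem 1.7]{LB}, using groups acting on trees. Le Boudec and Wesolek \cite{LBW} asked whether Thompson's group $T$ is such a lattice. Our construction does not address that question.

\subsection{Structure of the article}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:small} finds elements of small support in an IRS, Section~\ref{sec:vigorous} constructs $P$, and Section~\ref{sec:covolume} shows that $P$ has finite covolume. Discrete subgroups are treated in Section~\ref{sec:discrete} and wreath-like subgroups in Section~\ref{sec:rigid}. Examples are given in Section~\ref{sec:examples}, and Section~\ref{sec:questions} contains some questions. Numbered references to \cite{GR} are to its first arXiv version.

\section{Preliminaries}\label{sec:prelim}

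\subsection{Partial homeomorphisms and alternating groups}

A clopen set is \defbold{proper} if it is neither $\emptyset$ nor $X$. We say that a homeomorphism \defbold{fixes} a set if it fixes each of its points, and that it is \defbold{small} if it fixes a non-empty open set. The rigid stabiliser $\rist_G(Y)$ consists of the elements of $G$ that fix $X \setminus Y$.

For $G \le \Homeo(X)$, let $\mc{B}(G)$ be the set of homeomorphisms between clopen subsets of $X$ that agree near each point of their domain with an element of $G$. This set is closed under composition, inversion, restriction to clopen sets, and gluing of maps with disjoint domains and disjoint ranges. The group $\Al(G)$ is generated by the $3$-cycles in $\Full(G)$.

We use the following results, whose algebraic parts go back to Matui \cite{Matui} and Nekrashevych \cite{Nekra}.

\begin{thm}\label{thm:input}
Let $P \le \Homeo(X)$ be piecewise full and fully compressible.
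\begin{enumerate}[(i)]
\item \textup{(\cite[Theorem 4.11, Lemma 4.12, Corollary 5.14]{GR})} The group $\Al(P) = \Der(P)$ is simple and fully compressible, and $\Full(\Al(P)) = P$. Every non-trivial subgroup of $P$ normalised by $\Al(P)$ contains $\Al(P)$.
\item \textup{(\cite[Corollary 5.14]{GR})} If $P \in \ms{C}$, then $\Al(P)$ is open in $P$.
\item \textup{(\cite[Corollary 1.6, Lemma 4.13]{GR})} If $P \in \ms{C}$ has a compactly generated open subgroup containing $\Al(P)$, then $\Al(P)$ is compactly generated.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:extend}
Let $P \le \Homeo(X)$ be piecewise full and fully compressible.
\begin{enumerate}[(i)]
\item For non-empty clopen sets $Y$ and $Z$, some element of $\mc{B}(P)$ has domain $Y$ and range strictly contained in $Z$.
\item Every $\phi \in \mc{B}(P)$ with proper domain and proper range extends to an element of $\Al(P)$.
\item $\Al(P)$ has trivial centraliser in $\Homeo(X)$.
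\end{enumerate}
\end{lem}

\begin{proof}
For (i), cut $Y$ into two non-empty clopen pieces and $Z$ into three, and compress the pieces of $Y$ into different pieces of $Z$.

For (ii), let $\phi$ map $Y$ onto $Z$. Choose $a,b \in \Al(P)$ with $aY \subsetneq X \setminus Z$ and $bZ \subseteq X \setminus (aY \cup Z)$. Let $c$ be the $3$-cycle on $aY,Z,bZ$ that acts as $\phi a\inv$ on $aY$ and as $b$ on $Z$. Then $ca \in \Al(P)$ extends $\phi$.

For (iii), a non-trivial homeomorphism moves some non-empty clopen set off itself. By (i) that set supports a $3$-cycle in $P$, and the two elements do not commute.
\end{proof}

\subsection{Contracted subgroups}

From here until the end of Section~\ref{sec:rigid} we fix $F \in \ms{C}$ and write $A = \Al(F)$. We use the following consequences of local decomposability without comment.
\begin{itemize}
\item Stabilisers of clopen sets are open, and rigid stabilisers are closed.
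\item Given a clopen partition, any product of compact open subgroups of the rigid stabilisers of the parts is compact open in $F$. These products form a base of identity neighbourhoods.
\item If $\phi \in \mc{B}(F)$ maps $Y$ onto $Z$, then $f \mapsto \phi f \phi\inv$, extended by the identity, is an isomorphism of topological groups $\rist_F(Y) \to \rist_F(Z)$.
\item A closed piecewise full subgroup of $F$ is locally decomposable.
\end{itemize}

\begin{lem}\label{lem:contract}
Let $Y \subsetneq O$ be proper clopen sets and let $U$ be a compact open subgroup of $F$. There are $t \in F$ and a compact open subgroup $W$ of $\rist_F(Y)$ such that:
\begin{enumerate}[(i)]
\item the sets $t^iY$ for $i \ge 0$ are pairwise disjoint subsets of $O$;
\item $t^iWt^{-i} \le U$ for all $i \ge 0$;
\item each identity neighbourhood contains $t^iWt^{-i}$ for all large $i$.
\end{enumerate}
\end{lem}

\begin{proof}
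Choose $t$ with $tO \subseteq O \setminus Y$. This gives (i). Put $K_i = \rist_U(t^iY)$.

Each identity neighbourhood contains $K_i$ for all large $i$. Otherwise, since $U$ is compact, there are $k_j \in K_{i_j}$ with $i_j \to \infty$ and $k_j \to k \neq 1$. Take a non-empty clopen set $Z$ disjoint from $kZ$. For large $j$ we have $k_jZ = kZ$, so $Z \subseteq t^{i_j}Y$. This contradicts (i).

Choose $n$ such that $K_i \le t\inv Ut$ for all $i \ge n$. Then $tK_it\inv \le K_{i+1}$ for $i \ge n$. Hence $W = \bigcap_{i=0}^n t^{-i}K_it^i$ satisfies $t^iWt^{-i} \le K_i$ for all $i \ge 0$, which gives (ii) and (iii).
\end{proof}

\subsection{Random subgroups}

Let $\Cl(F)$ be the compact metrisable space of closed subsets of $F$ with the Chabauty topology, and let $\Sub(F)$ be the closed subspace of subgroups. The Borel sets are generated by the sets $\{C \mid C \cap K \neq \emptyset\}$ with $K$ compact. Translation and conjugation are continuous actions of $F$ on $\Cl(F)$, and the relation $f \in C$ is closed.

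A random closed subgroup of $F$ is \defbold{$A$-invariant} if its law is invariant under conjugation by $A$. Conditioning on an $A$-invariant event of positive probability preserves this property. If $A \le G \le F$, then $G$ is open, so every IRS of $G$ is an $A$-invariant random closed subgroup of $F$.

\section{Elements of small support}\label{sec:small}

In this section we show that a non-trivial $A$-invariant random subgroup contains a non-trivial small element.

\subsection{Symmetric groups}

The first lemma rests on Bochert's classical argument \cite{Bochert}. Related statements about large subgroups of symmetric groups are used in \cite{BCGM,Zheng}.

\begin{lem}\label{lem:bochert}
Let $C \ge 1$ and let $\Lambda \le \Sym(k)$ have index at most $C^k$. Then $\Lambda$ contains $\Alt(I)$ for some set $I$ of at least $k/(2eC^3)$ points.
\end{lem}

\begin{proof}
Let $I_1,\dots,I_r$ be the orbits of the normal subgroup of $\Lambda$ generated by its $3$-cycles. A transitive group generated by $3$-cycles is alternating, so this subgroup is $\prod_j \Alt(I_j)$. Let $J$ contain exactly one point from each $I_j$. Then $\Gamma = \Lambda \cap \Sym(J)$ contains no $3$-cycle.

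Let $B \subseteq J$ be a base for $\Gamma$ of least size, and suppose $|B| > r/2$. Then $J \setminus B$ is not a base, so some $x \in \Gamma \setminus \triv$ is supported in $B$. Let $j$ be a point moved by $x$. Some $y \in \Gamma \setminus \triv$ fixes $B \setminus \{j\}$, and $y$ must move $j$. The supports of $x$ and $y$ meet in exactly one point, so their commutator is a $3$-cycle, which is impossible.

Thus $|B| \le r/2$. Since $\Gamma \cap \Sym(J \setminus B) = \triv$, we obtain
\[
\lceil r/2 \rceil! \le |\Sym(J):\Gamma| \le C^k, \qquad \text{so} \qquad r! \le 2^r (\lceil r/2 \rceil!)^2 \le (2C^2)^k.
\]
Put $m = \max_j |I_j|$. As $\Lambda$ permutes the sets $I_j$, we have $|\Lambda| \le r!\prod_j |I_j|! \le r!\,m^k$. Therefore $(k/e)^k \le k! \le (2C^3m)^k$.
\end{proof}

The next lemma takes the place of the levels of a tree.

\begin{lem}\label{lem:levels}
Let $O$ be a proper clopen set and let $L$ be a compact open subgroup of $\rist_F(O)$. There are $C \ge 1$, an element $t \in F$, pairwise disjoint non-empty clopen sets $Y_i = t^iY_0 \subseteq O$ for $i \ge 0$, and subgroups $L_k \le L$ for $k \ge 1$, with the following properties. Let $S_k \le \rist_F(O)$ be the copy of $\Sym(k)$ in which $s$ acts as $t^{s(i)-i}$ on $Y_i$ for $0 \le i<k$, and trivially elsewhere. Then:
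\begin{enumerate}[(i)]
\item $L_k$ is open in $L$, and $|L:L_k| \le C^k$;
\item $L_k$ preserves each of $Y_0,\dots,Y_{k-1}$ and is normalised by $S_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a non-empty clopen set $Y_0 \subsetneq O$ and a compact open subgroup $U$ of $F$ with $\rist_U(O) = L$. Take $t$ and $W$ from Lemma~\ref{lem:contract}, so that $t^iWt^{-i} \le L$ for all $i \ge 0$. Define
\[
L_k = \prod_{i<k} t^iWt^{-i} \times \rist_L\Big(O \setminus \bigcup_{i<k}Y_i\Big).
\]
This group satisfies (ii).

Let $U_0$ be the product of $W$ with a compact open subgroup of $\rist_F(X \setminus Y_0)$, and put $D_k = \bigcap_{i<k}t^iU_0t^{-i}$. An element of $L \cap D_k$ acts on each $Y_i$ with $i<k$ as an element of $t^iWt^{-i} \le L$, so it lies in $L_k$. Moreover $|D_k:D_{k+1}| \le |U_0 : U_0 \cap tU_0t\inv|$. Hence $L_k$ is open and
\[
|L:L_k| \le |L : L \cap U_0|\,|U_0 : U_0 \cap tU_0t\inv|^{k-1},
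\]
which gives (i).
\end{proof}

\subsection{The counting argument}

\begin{prop}\label{prop:small}
Let $H$ be an $A$-invariant random closed subgroup of $F$. Almost surely, $H$ is trivial or contains a non-trivial small element.
\end{prop}

\begin{proof}
Suppose not. After conditioning, we may assume that almost surely $H$ is non-trivial and has no non-trivial small element.

Given $g \in F \setminus \triv$, choose a non-empty clopen set $O$ such that $g\inv O$ is disjoint from $O$ and $R = X \setminus (O \cup g\inv O)$ is non-empty. Choose compact open subgroups $L \le \rist_F(O)$ and $M \le \rist_F(R)$, and put
\[
U = L \times g\inv Lg \times M.
\]
Countably many of the open sets $gU$ obtained in this way cover $F \setminus \triv$. We can therefore fix one with
\[
\epsilon := \Pb(H \cap gU \neq \emptyset) > 0.
\]
Apply Lemma~\ref{lem:levels} to $O$ and $L$, and identify $S_k$ with $\Sym(k)$. Note that $\Alt(k) \le A$. Let $M'$ be an open subgroup of $M$. For a $3$-cycle $c \in \Sym(k)$, put
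\[
K(c) = cL_k \times g\inv Lg \times M'.
\]

\emph{Claim: There is $\eta>0$, independent of $M'$, such that for all sufficiently large $k$ (depending on $M'$) and all $3$-cycles $c \in \Sym(k)$, we have $\Pb(H \cap K(c) \neq \emptyset) \ge \eta$.}

Let $\Sigma$ be the set of $a \in \Alt(k)$ such that $H$ meets $agUa\inv$. By invariance, the expected size of $\Sigma$ is $\epsilon k!/2$. So $|\Sigma| \ge \epsilon k!/4$ with probability at least $\epsilon/2$. Fix an $H$ for which this inequality holds.

For each $a \in \Sigma$, choose $x_a,y_a \in L$ and $z_a \in M$ such that
\[
h_a := a\,g\,(x_a \cdot g\inv y_ag \cdot z_a)\,a\inv \in H.
\]
There is a subset $\Sigma' \subseteq \Sigma$ on which the cosets $x_aL_k$, $L_ky_a$ and $z_aM'$ are all constant, with
\[
|\Sigma'| \ge \frac{\epsilon\, k!}{4\,C^{2k}\,|M:M'|}.
\]
Let $y$ be one of the elements $y_a$ with $a \in \Sigma'$. For $a,b \in \Sigma'$, separating the actions on $O$, $g\inv O$ and $R$ gives
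\[
h_a\inv h_b = (a\,x_a\inv x_b\,b\inv)\cdot g\inv(y_a\inv a\inv b\,y_b)g \cdot (z_a\inv z_b).
\]
This element lies in the group
\[
T = L_kS_k \times (yg)\inv L_kS_k(yg) \times M'.
\]
The actions on the sets $Y_i$ and on the sets $(yg)\inv Y_i$ define a homomorphism $\pi\colon T \to \Sym(k) \times \Sym(k)$, and
\[
\pi(h_a\inv h_b) = (ab\inv,\, a\inv b).
\]

Let $\Lambda = \{s \mid (s,1) \in \pi(H \cap T)\}$. We count the pairs $(a,b) \in \Sigma' \times \Sigma'$ according to their image $(s,s')$. For given $s'$ there are at most $|\Lambda|$ possibilities for $s$. For given $(s,s')$ we have $b = as'$ and $s = a(s')\inv a\inv$, so the number of possibilities for $(a,b)$ is at most the order of the centraliser of $s'$. The sum of these orders over $s' \in \Sym(k)$ is $k!$ times the number of conjugacy classes, and there are at most $2^k$ classes. Thus $|\Sigma'|^2 \le 2^k\,k!\,|\Lambda|$. For large $k$ it follows that
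\[
|\Sym(k):\Lambda| \le 16\,\epsilon^{-2}\,|M:M'|^2\,(2C^4)^k \le (3C^4)^k.
\]

By Lemma~\ref{lem:bochert}, $\Lambda$ contains $\Alt(I)$ with $|I| \ge \delta k$, where $\delta>0$ depends only on $C$. For large $k$, a proportion of at least $\delta^3/2$ of all $3$-cycles therefore lie in $\Lambda$. If $c \in \Lambda$, then $H$ meets $\pi\inv(c,1)$. This set is contained in $K(c)$, because $y \in L$.

Consequently the average of $\Pb(H \cap K(c) \neq \emptyset)$ over all $3$-cycles $c$ is at least $\eta := \epsilon\delta^3/4$. For $k \ge 5$ the $3$-cycles are conjugate in $\Alt(k)$, and $aK(c)a\inv = K(aca\inv)$ for $a \in \Alt(k)$. So the probability does not depend on $c$, and the claim follows.

Now take $c = (0\;1\;2)$, which is the same homeomorphism for every $k$. The compact set
\[
K_{M'} = \{h \in cL \times g\inv Lg \times M' \mid hY_0 = Y_1\}
\]
does not depend on $k$ and contains $K(c)$. Hence $H$ meets it with probability at least $\eta$. Let $M'$ run through a decreasing sequence with trivial intersection. By compactness, with probability at least $\eta$ the closed group $H$ meets the intersection of the sets $K_{M'}$. Every element of that intersection is non-trivial and fixes $R$, a contradiction.
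\end{proof}

\section{Vigorous subgroups}\label{sec:vigorous}

We now construct the group $P$ of Theorem~\ref{thm:main}. The following is a convenient form of a notion from \cite{BEH}.

\begin{defn}
A \defbold{triple} $\tau = (Y,Z,N)$ consists of three pairwise disjoint non-empty clopen sets. Let $E(\tau)$ be the Borel set of those $H \in \Sub(F)$ that contain an element fixing $N$ and mapping $Y$ into $Z$. We call $H$ \defbold{vigorous} if $H \in E(\tau)$ for every triple $\tau$.
\end{defn}

\subsection{A zero--one law}

\begin{prop}\label{prop:vigorous}
An $A$-invariant random closed subgroup $H$ of $F$ is almost surely trivial or vigorous.
\end{prop}

\begin{proof}
Let $\tau = (Y,Z,N)$ and $\tau' = (Y',Z',N')$ be triples. By Lemma~\ref{lem:extend}, there is $a \in A$ mapping $N'$ into $N$ and $X \setminus (Z' \cup N')$ into $Y$. Then $aY' \subseteq Y$ and $a\inv Z \subseteq Z'$. So $H \in E(\tau)$ implies $a\inv Ha \in E(\tau')$. By symmetry, all the events $E(\tau)$ have the same probability.

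Shrinking $Y$ or $N$ enlarges $E(\tau)$, and shrinking $Z$ makes it smaller. Since the probability does not change, shrinking any of the three sets changes the event only by a null set. Given any two triples, we can shrink them until all six sets are pairwise disjoint, and both are then obtained by shrinking their entrywise union. Hence the countably many events $E(\tau)$ all agree up to null sets.

A subgroup containing a non-trivial small element belongs to some $E(\tau)$. The result now follows from Proposition~\ref{prop:small}.
\end{proof}

\subsection{The associated piecewise full group}

For $H \in \Sub(F)$, let $H^0$ be the subgroup generated by the small elements of $H$, and put $P_H = \Full(H^0)$. The algebraic part of the next proposition is in the spirit of \cite{BEH}. We include a full proof.

\begin{prop}\label{prop:structure}
Let $H \in \Sub(F)$ be vigorous and let $P = P_H$. Then $P$ is closed in $F$ and belongs to $\ms{C}$, and
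\[
\Al(P) \le H \le \N_F(P).
\]
The map $H \mapsto P_H$ is Borel on the set of vigorous subgroups, and commutes with conjugation.
\end{prop}

\begin{proof}
Since $H$ normalises $H^0$, it normalises $P$.

Let $Y$ and $Z$ be proper clopen sets. If $Z \not\subseteq Y$, choose disjoint non-empty clopen sets $Z_1,N \subseteq Z \setminus Y$. The triple $(Y,Z_1,N)$ gives a small element of $H$ mapping $Y$ into $Z$. If $Z \subseteq Y$, use this twice, to map $Y$ into $X \setminus Y$ and then $X \setminus Y$ into $Z$. Thus $H^0$ and $P$ are fully compressible.

For $s \in H$ and a non-empty clopen set $Y$, call $(s,Y)$ \emph{good} if $s$ fixes a non-empty clopen set disjoint from $Y \cup sY$. If $s$ is small and $x \in X$, then $(s,Y)$ is good for every sufficiently small clopen neighbourhood $Y$ of $x$.

\emph{Claim 1: Let $(s,Y)$ be good, and let $N$ be a non-empty clopen set strictly contained in $X \setminus (Y \cup sY)$. Then some $s' \in H$ agrees with $s$ on $Y$ and fixes $N$.}

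Put $Y' = Y \cup sY$, and let $N_0$ be a non-empty clopen set disjoint from $Y'$ and fixed by $s$. There is $k \in H$ fixing $Y'$ with $kN \subseteq N_0$. Indeed, if $N_0 \not\subseteq N$, use the triple $(N,N_0 \setminus N,Y')$. Otherwise put $N_1 = X \setminus (N \cup Y')$ and use $(N,N_1,Y')$ followed by $(N_1,N_0,Y')$. Now take $s' = k\inv sk$.

\emph{Claim 2: Near any given point, each element of $H^0$ agrees with a small element of $H$.}

By induction it suffices to treat a product $s_1s_2$ of two small elements. Choose a clopen neighbourhood $Y$ of the point such that $(s_2,Y)$ and $(s_1,s_2Y)$ are good and $Y \cup s_2Y \cup s_1s_2Y \neq X$. Let $N$ be a non-empty clopen set strictly contained in the complement of this union. Claim 1 gives $s_1'$ and $s_2'$ fixing $N$ such that $s_1's_2'$ agrees with $s_1s_2$ on $Y$.

\emph{Claim 3: For $p \in P$ and a proper clopen set $Y$, some element of $H^0$ agrees with $p$ on $Y$.}

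After multiplying $p$ on the left by an element of $H^0$, we may assume that $pY \subsetneq X \setminus Y$. By Claim 2 there is a clopen partition $Y_1,\dots,Y_n$ of $Y$, with $n \ge 2$, such that $p$ agrees on $Y_i$ with some $s_i$ for which $(s_i,Y_i)$ is good. By Claim 1 we may arrange that $s_i$ fixes $Y_j \cup pY_j$ for all $j \neq i$. Then $s_1 \cdots s_n \in H^0$ agrees with $p$ on $Y$.

Let $s \in H$ be small, supported in a proper clopen set $Y$, and let $p \in P$. With $h$ as provided by Claim 3, we have $psp\inv = hsh\inv \in H^0$. So $H^0$ is a non-trivial normal subgroup of $P$, and Theorem~\ref{thm:input}(i) gives $\Al(P) \le H$.

Next we show that the closure $\ol{P}$ is piecewise full. Suppose $f \in F$ agrees with $g_i \in \ol{P}$ on $Y_i$, where $Y_1,\dots,Y_n$ is a clopen partition of $X$. Let $U = \prod_i U_i$, where $U_i$ is a compact open subgroup of $\rist_F(Y_i)$, and choose $p_i \in P \cap g_iU$. Then $p_iY_i = fY_i$, so the restrictions of the $p_i$ to the $Y_i$ glue to an element of $P \cap fU$. As $U$ can be taken arbitrarily small, $f \in \ol{P}$.

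Theorem~\ref{thm:input}(i) now applies to $\ol{P}$. Since $H$ is closed,
\[
\Al(\ol{P}) = \Der(\ol{P}) \le \ol{\Der(P)} \le H.
\]
The simple group $\Al(\ol{P})$ contains non-trivial small elements, so it is generated by its small elements and lies in $H^0$. Hence $\ol{P} = \Full(\Al(\ol{P})) \le P$. Thus $P$ is closed, and so $P \in \ms{C}$.

Finally, by Claim 2, $f \in P_H$ if and only if there are a clopen partition $(Y_i)$, non-empty clopen sets $N_i$, and elements $s_i \in H$ that fix $N_i$ and agree with $f$ on $Y_i$. For each of the countably many choices of these sets, this is a closed condition on $(H,f,s_1,\dots,s_n)$. The pairs $(H,f)$ satisfying it for some choice therefore form a $\sigma$-compact set. It follows that the condition $P_H \cap K \neq \emptyset$ is Borel in $H$ for each compact set $K$. Equivariance is clear.
\end{proof}

\section{Finite covolume}\label{sec:covolume}

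In this section we prove Theorem~\ref{thm:main}, apart from (iii), and deduce Corollary~\ref{cor:classification}.

\subsection{Random cosets}

\begin{defn}
A \defbold{chart} is an element of $\mc{B}(F)$ with domain $X$. Two charts $\phi,\psi$ are \defbold{separated} if their ranges are disjoint and do not cover $X$. For such a pair and a closed piecewise full subgroup $P$ of $F$, put
\[
P_\phi = \{f \in F \mid \phi f\phi\inv \in \mc{B}(P)\}, \qquad
Q_{\phi,\psi}(P) = \{f \in F \mid \psi f\phi\inv \in \mc{B}(P)\}.
\]
\end{defn}

The set $P_\phi$ is a piecewise full subgroup of $F$, and $Q_{\phi,\psi}(P)$ is either empty or a left coset of $P_\phi$. Each is the preimage of $P$ under a continuous map $F \to F$. For $P_\phi$, send $f$ to $\phi f\phi\inv$ extended by the identity. For $Q_{\phi,\psi}(P)$, send $f$ to the $2$-cycle that exchanges the two ranges by $\psi f\phi\inv$ and its inverse. So both sets are closed and are Borel functions of $P$.

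The next lemma is a non-discrete version of the argument behind Zheng's subgroup index lemma \cite[Section 2]{Zheng}; see also \cite{ZhengRist}.

\begin{lem}\label{lem:coset}
Let $P$ be an $A$-invariant random closed piecewise full subgroup of $F$. Let $\phi,\psi$ be separated charts, and put $Q = Q_{\phi,\psi}(P)$.
\begin{enumerate}[(i)]
\item For every $g \in F$, the pairs $(P_\phi,Q)$ and $(P_\phi,gQ)$ have the same law.
\item Almost surely, if $Q \neq \emptyset$ then $P_\phi$ has finite covolume in $F$.
\item If $\Pb(1 \in Q)>0$, then with positive probability $P_\phi$ has finite index in $F$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:extend}(ii), there is $a \in A$ with $a\phi = \phi$ and $a\psi = \psi g$. Replacing $P$ by $aPa\inv$ leaves $P_\phi$ unchanged and replaces $Q$ by $gQ$. This proves (i).

Suppose that $\Pb(Q \neq \emptyset)>0$. On this event, let $\nu_R$ be the conditional law of $Q$ given $P_\phi = R$. For almost every $R$, it is concentrated on the left cosets of $R$. By (i) and uniqueness of disintegration, almost every $\nu_R$ is invariant under a fixed countable dense subgroup of $F$. It is then invariant under $F$, because the action on $\Cl(F)$ is continuous. The natural map $F/R \to \Cl(F)$ is a continuous injection, hence a Borel isomorphism onto its image. So $\nu_R$ is an invariant probability measure on $F/R$, which proves (ii).

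Under the hypothesis of (iii), $\nu_R$ has an atom for a set of $R$ of positive measure. For these $R$, the space $F/R$ is finite.
\end{proof}

\begin{lem}\label{lem:countable}
There is a countable set $\Phi$ of separated pairs of charts with the following property. For every closed subgroup $P \in \ms{C}$ of $F$, there is $(\phi,\psi) \in \Phi$ such that $Q_{\phi,\psi}(P) \neq \emptyset$ and $P_\phi$ is conjugate to $P$ in $F$.
\end{lem}

\begin{proof}
For each clopen set that is the range of a chart, select one such chart. Let $\Phi$ consist of the separated pairs of selected charts.

Given $P$, Lemma~\ref{lem:extend}(i) provides separated charts $\theta,\theta' \in \mc{B}(P)$. Let $(\phi,\psi) \in \Phi$ have the same ranges as $(\theta,\theta')$. Then $f = \theta\inv\phi$ belongs to $F$, and $P_\phi = f\inv Pf$. Moreover $\psi\inv\theta'\theta\inv\phi \in Q_{\phi,\psi}(P)$.
\end{proof}

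\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for \textup{(iii)}]
We may condition on $H \neq \triv$. By Propositions~\ref{prop:vigorous} and~\ref{prop:structure}, $P = P_H$ is an $A$-invariant random closed subgroup of $F$. Almost surely it lies in $\ms{C}$ and satisfies $\Al(P) \le H \le \N_F(P)$.

By Lemmas~\ref{lem:coset}(ii) and~\ref{lem:countable}, $P$ almost surely has finite covolume in $F$. It then has finite covolume in $\N_F(P)$, by \cite[Lemma 1.6]{Rag}. So the group $\N_F(P)/P$ has finite Haar measure and is compact. This proves (i).

Let $N$ be a non-trivial normal subgroup of $H$. The group $\Al(P)$ is also normal in $H$, and by Lemma~\ref{lem:extend}(iii) it does not commute with $N$. Hence $N \cap \Al(P) \neq \triv$, and simplicity gives $\Al(P) \le N$. Thus $\Al(P)$ is the monolith of $H$, and the rest of (ii) is Theorem~\ref{thm:input}. The same argument applies to any $P' \in \ms{C}$ with $\Al(P') \le H \le \N_F(P')$. Since $P' = \Full(\Al(P'))$, this proves uniqueness.

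For (iv), the $A$-orbits in $F/P$ are open and hence closed. So if $P$ is cocompact in $F$, then $P \cap A$ is cocompact in $A$, and is compactly generated when $A$ is. It is open in $P$ and contains $\Al(P)$, so Theorem~\ref{thm:input}(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
Let $H$ be the IRS. By ergodicity it is almost surely non-trivial, and the law $\lambda$ of $P_H$ is ergodic for $G$. We show that $\lambda$ is carried by one $G$-conjugacy class.

Fix a compact open subgroup $U$ of $G$ and a right $U$-invariant probability measure $\kappa$ on $G$ with full support. For a continuous function $f$ on $\Sub(F)$, put
\[
\Theta f(P) = \int_G f(gPg\inv)\,d\kappa(g).
\]
For any $G$-invariant probability measure, the $\Theta$-fixed vectors in $L^2$ are $G$-invariant, by strict convexity. So by Hopf's ergodic theorem for Markov operators (see \cite{Krengel}), the averages $\frac1n\sum_{i=1}^n\Theta^if$ converge almost everywhere to the integral of $f$, for every ergodic $G$-invariant probability measure.

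Choose $P$ of finite covolume at which these averages converge to $\int f\,d\lambda$ for all $f$ in a countable dense set. The $G$-orbit of the base point in $F/P$ is open, so the $G$-conjugacy class of $P$ carries a $G$-invariant probability measure $\lambda_P$. This measure is ergodic and gives positive mass to the $U$-conjugacy class of $P$. The averages are constant on that class, so their limit there is also $\int f\,d\lambda_P$. Hence $\lambda = \lambda_P$.

The map $H \mapsto P_H$ is therefore an equivariant map to $G/\N_G(P)$. Disintegrating over this homogeneous space shows that $H$ is induced from an IRS of $\N_G(P)$, which contains $\Al(P)$ by Theorem~\ref{thm:main}. Uniqueness follows from the uniqueness in that theorem.
\end{proof}

\section{Discrete subgroups}\label{sec:discrete}

Contraction forces a piecewise full lattice to be uniformly discrete. This section draws the consequences.

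\begin{prop}\label{prop:uniform}
Let $P \in \ms{C}$ be a lattice in $F$. There is a compact open subgroup $U$ of $F$ that meets every conjugate of $P$ trivially. Consequently $P$ is cocompact, and $U$ contains no cycle.
\end{prop}

\begin{proof}
Let $\nu$ be the invariant probability measure on $F/P$. For a compact subgroup $W$ of $F$, put
\[
B(W) = \{fP \mid fPf\inv \cap W \neq \triv\}.
\]
This set is $\sigma$-compact and $W$-invariant.

Partition $X$ into proper clopen sets $Y_1$ and $Y_2$. For $j=1,2$, take $t_j$ and $W_j \le \rist_F(Y_j)$ from Lemma~\ref{lem:contract}. Since $P$ is discrete, each point of $F/P$ lies in only finitely many of the sets $B(t_j^iW_jt_j^{-i}) = t_j^iB(W_j)$, $i \ge 0$. These sets have equal measure, so $\nu(B(W_j)) = 0$.

Put $U = W_1 \times W_2$. The conjugates of $P$ are piecewise full, so $B(U) = B(W_1) \cup B(W_2)$. This set is null. It is also open, being $U$-invariant, so it is empty. Thus $U$ acts freely on $F/P$. As $F$ contains a lattice, it is unimodular, and so the $U$-orbits all have the same positive measure. There are therefore finitely many of them, and $F/P$ is compact.

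Suppose that $U$ contains a $k$-cycle. One of its components in $W_1 \times W_2$ is then a small $k$-cycle $c \in U$, permuting sets $Z,cZ,\dots,c^{k-1}Z$. Choose $\theta_0,\dots,\theta_{k-1} \in \mc{B}(P)$ with domain $Z$, whose ranges are disjoint and do not cover $X$. By Lemma~\ref{lem:extend}(ii), some $a \in A$ agrees with $\theta_ic^{-i}$ on $c^iZ$ for each $i$. Then $aca\inv$ acts as $\theta_{i+1}\theta_i\inv$ on $\theta_iZ$, with indices modulo $k$, and trivially elsewhere. So $c \in U \cap a\inv Pa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(iii)} and~\ref{thm:local}\textup{(i)}]
If $H$ is discrete and non-trivial, then $\Al(P) \le H$ is discrete and open in $P$. So $P$ is discrete, and it is a lattice by Theorem~\ref{thm:main}(i). Proposition~\ref{prop:uniform} shows that $P$ is cocompact and that some identity neighbourhood of $F$ contains no cycle.

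It remains to note that a group $G$ with $A \le G \le F$ is not compact, since it has infinite orbits on clopen sets. A lattice in $G$ is therefore non-trivial, and its random conjugate is a non-trivial discrete IRS.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
Let $\Gamma$ be a lattice in $G$, where $A \le G \le F$ and $A$ is compactly generated. Apply Theorem~\ref{thm:main} to a random conjugate of $\Gamma$. The conclusions are invariant under conjugation, so they hold for $\Gamma$ itself. Thus $\Al(P) \le \Gamma \le \N_F(P)$ for a cocompact lattice $P \in \ms{C}$, and the monolith $\Al(P)$ of $\Gamma$ is infinite, simple and finitely generated.

Each element of the discrete normal subgroup $\Al(P)$ of $\N_F(P)$ has open centraliser in $\N_F(P)$. By finite generation, the centraliser of $\Al(P)$ is open. It is trivial by Lemma~\ref{lem:extend}(iii), so $\N_F(P)$ is discrete and $\N_F(P)/P$ is finite. Since $P/\Al(P)$ is abelian, $\Gamma/\Al(P)$ is virtually abelian.

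Finally, $\N_G(P)$ is discrete and contains the cocompact subgroup $P \cap G$ of $G$. The lattice $\Gamma$ has finite index in $\N_G(P)$, so it is cocompact as well.
\end{proof}

\section{Wreath-like groups}\label{sec:rigid}

This section proves Theorem~\ref{thm:local}(ii). Where \cite{Zheng} estimates the probability that two random sets lie in one orbit of a group of tree automorphisms, we use the following inequality of Erd\H{o}s \cite{Erdos}. If exactly $m \ge 1$ of the real numbers $r_1,\dots,r_n$ are non-zero, then the proportion of choices of signs for which $\sum_j \pm r_j = 0$ is at most $2^{-m}\binom{m}{\lfloor m/2\rfloor} \le m^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(ii)}]
Let $U$ be a wreath-like compact open subgroup. By Theorem~\ref{thm:main}, it suffices to show that an $A$-invariant random closed subgroup $P \in \ms{C}$ almost surely equals $F$. Suppose not, and condition on $P \neq F$.

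By Lemma~\ref{lem:countable}, there are separated charts $\phi,\psi$ such that $Q_{\phi,\psi}(P)$ is non-empty with positive probability. Since $F/U$ is countable, Lemma~\ref{lem:coset}(i) gives
\[
\epsilon := \Pb(Q_{\phi,\psi}(P) \cap U \neq \emptyset)>0.
\]
Fix an integer $d > 4/\epsilon^2$ and a partition of $X$ into non-empty clopen sets $Z_1,\dots,Z_d$. Let $\mc{P} = \{X_1,\dots,X_n\}$ be a $U$-invariant clopen refinement at whose parts $U$ splits.

Consider elements $\xi,\xi' \in \mc{B}(F)$ whose domains are parts $X_j$ and $X_l$. Say that they have the same \emph{type} if $\xi'u\xi\inv \in \mc{B}(P)$ for some $u \in U$ with $uX_j = X_l$. For each $P$, this is an equivalence relation. If $Q_{\phi,\psi}(P)$ meets $U$, then the restrictions of $\phi$ to the parts have the same multiset of types as the restrictions of $\psi$. Call a part \emph{bad} if the restrictions of $\phi$ and $\psi$ to it have different types, and let $m = m(P)$ be the number of bad parts.

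For $J \subseteq \{1,\dots,n\}$, form charts $\phi_J,\psi_J$ by exchanging $\phi$ and $\psi$ on the parts $X_j$ with $j \in J$. By Lemma~\ref{lem:extend}(ii), some $a \in A$ satisfies $a\phi = \phi_J$ and $a\psi = \psi_J$. So $Q_{\phi_J,\psi_J}(P)$ meets $U$ with probability $\epsilon$, for every $J$.

Now fix $P$ and label the finitely many types that occur by distinct real numbers. Let $r_j$ be the label of $\phi|_{X_j}$ minus the label of $\psi|_{X_j}$. If $Q_{\phi_J,\psi_J}(P)$ meets $U$, then
\[
\sum_{j \notin J}r_j - \sum_{j \in J}r_j = 0.
\]
When $m \ge d$, Erd\H{o}s's inequality shows that this holds for a proportion of at most $d^{-1/2} < \epsilon/2$ of the sets $J$. Averaging over $J$ and $P$ gives
\[
\Pb(m<d) \ge \epsilon/2.
\]

If $m<d$, then some $Z_l$ contains no bad part. Since $U$ splits at each part and $\mc{B}(P)$ is closed under gluing, there is then an element $w$ of
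\[
U_{\mc{P}} := \prod_{j=1}^n \rist_U(X_j),
\]
supported in $Z_l$, such that the restriction of $\psi w\phi\inv$ to $\phi Z_l$ belongs to $\mc{B}(P)$.

Let $\mc{P}$ run through a sequence of successive refinements that separates the points of $X$. The compact groups $U_{\mc{P}}$ decrease to $\triv$. With probability at least $\epsilon/2$, elements $w$ as above exist at every stage, and so there is one $l$ for which they can be taken to tend to $1$. The corresponding $2$-cycles exchanging $\phi Z_l$ and $\psi Z_l$ lie in the closed group $P$, and hence so does their limit. We conclude that for some fixed $l$, with positive probability the restriction of $\psi\phi\inv$ to $\phi Z_l$ lies in $\mc{B}(P)$.

Choose a chart $\theta$ with range in $Z_l$. Then $1 \in Q_{\phi\theta,\psi\theta}(P)$ with positive probability. By Lemma~\ref{lem:coset}(iii), with positive probability $P_{\phi\theta}$ has finite index in $F$. In that case it contains $A$, and it equals $F$ because it is piecewise full. So $P$ contains $\rist_F(\phi\theta X)$.

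For such a $P$, take a chart $\theta' \in \mc{B}(P)$ with range in $\phi\theta X$. Every $f \in F$ satisfies $\theta'f(\theta')\inv \in \mc{B}(P)$, and hence $f \in P$. This contradicts $P \neq F$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Groups with no proper subgroup \texorpdfstring{$P$}{P}}

\begin{ex}\label{ex:trees}
Let $T$ be a locally finite tree without leaves whose boundary is the Cantor space $X$. Let $U$ be a vertex stabiliser in a closed subgroup of $\Aut(T)$ with Tits' independence property, and regard the fixed vertex as the root. Each level of $T$ determines a $U$-invariant partition of $X$. An element of $U$ that preserves a part fixes the edge just above the corresponding vertex, so by independence $U$ splits at that part. Thus $U$ is wreath-like. The same holds for an iterated wreath product of finite permutation groups acting on the boundary of its rooted tree.

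Theorem~\ref{thm:local}(ii) applies to every $F \in \ms{C}$ in which such a group $U$ is open, whatever the other elements of $F$ may be. The piecewise full groups of the Burger--Mozes universal groups are the coloured Neretin groups, and for these we recover \cite[Theorem 1.1]{Zheng}. Taking $U=\triv$ covers all discrete groups in $\ms{C}$.
\end{ex}

\subsection{Higman--Thompson groups as lattices}\label{sec:thompson}

Let $d \ge 2$ and $X = (\Zb/d\Zb)^{\Nb}$. We regard $X$ as the boundary of the tree of finite words. The group $V_d$ \cite{Higman} consists of the maps $v_ix \mapsto w_ix$, where $(v_iX)$ and $(w_iX)$ are finite partitions of $X$ into cones.

Consider the tree automorphisms that act on the children of each vertex by a translation of $\Zb/d\Zb$. For such an automorphism $u$, define the section $u_v$ by $u(vx) = u(v)u_v(x)$, and let $\chi(u) \in \Zb/d\Zb$ be the translation that $u$ induces on the first letter. The labels $\chi(u_v)$ determine $u$, and every labelling occurs. Let $U$ consist of those $u$ such that
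\begin{equation}\label{eq:additive}
\chi(u_v) = \sum_{i \in \Zb/d\Zb}\chi(u_{vi}) \qquad \text{for every word } v.
\end{equation}
We have $\chi((uu')_v) = \chi(u_{u'(v)}) + \chi(u'_v)$, and $u'$ maps the children of $v$ bijectively to those of $u'(v)$. It follows that $U$ is a closed subgroup of the automorphism group of the tree. It contains the sections of all its elements. (Groups defined by such linear constraints on labels are familiar in the theory of finitely constrained groups; see \cite{PS}.)

Equation \eqref{eq:additive} says exactly that $m_u(vX) = \chi(u_v)$ defines a finitely additive $\Zb/d\Zb$-valued measure $m_u$ on the clopen subsets of $X$. So $u \mapsto m_u$ is a bijection from $U$ to the set of all such measures. In particular, $U$ is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:thompson}]
Let $K = \{u \in U \mid \chi(u)=0\}$, and let $K^v$ be the copy of $K$ acting on the cone $vX$ and fixing its complement. By \eqref{eq:additive} we have $K^v \le U$, and
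\[
K_n := \prod_{|v|=n}K^v = \{u \in U \mid \chi(u_v) = 0 \text{ whenever } |v| \le n\}.
\]
The groups $K_n$ form a base of identity neighbourhoods in $U$, so $U$ is locally decomposable.

Let $\gamma \in V_d$. For large $n$, the group $\gamma K_n\gamma\inv$ is the product of the groups $K^w$ over a finite partition of $X$ into cones $wX$. This is an open subgroup of $U$. So $V_d$ commensurates $U$. By \cite[Corollary 2.17]{GR}, the group
\[
F = \Full(\langle U,V_d\rangle)
\]
has a locally decomposable \tdlc topology in which $U$ is compact and open.

We claim that
\[
V_d \cap U = \triv \qquad \text{and} \qquad F = V_d\,U.
\]
If $u \in V_d \cap U$, then all sections of $u$ at some level are trivial. By \eqref{eq:additive} all labels of $u$ vanish, so $u=1$.

Now let $f \in F$. Since $U$ is closed under taking sections, $f$ has the form $v_ix \mapsto w_iu_i(x)$, where $u_i \in U$ and $(v_iX)$, $(w_iX)$ are finite partitions into cones. There is a finitely additive measure $m$ on $X$ with $m(v_ivX) = m_{u_i}(vX)$ for all $i$ and all words $v$. Let $u \in U$ satisfy $m_u = m$. The section $u_{v_i}$ has the same labels as $u_i$, so $u_{v_i} = u_i$. Hence $fu\inv$ is the map $u(v_i)x \mapsto w_ix$, which belongs to $V_d$. This proves the claim.

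Thus $V_d$ is discrete and cocompact in $F$. Since $V_d$ is finitely generated, $F$ is compactly generated and second-countable. It is fully compressible because $V_d$ is, so $F \in \ms{C}$. By Theorem~\ref{thm:input}, $\Al(F) = \Der(F)$ is open, simple and compactly generated. It is non-discrete because $U$ is infinite. Hence both $F$ and $\Al(F)$ belong to $\ms{A}$.

For $d=2$, the group $V$ is perfect, so it lies in $\Al(F)$ and is a cocompact lattice there.
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Cocompactness}

A positive answer to the first question would make Theorem~\ref{thm:main}(iv) unconditional for groups in $\ms{A}$. The answer is positive when $P$ is discrete, and when $F$ has a wreath-like compact open subgroup.

\begin{que}
Let $F \in \ms{C}$, and let $P \in \ms{C}$ be a closed subgroup of finite covolume. Must $P$ be cocompact?
\end{que}

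\subsection{Existence of lattices}

The next two questions concern the gap between Theorems~\ref{thm:local} and~\ref{thm:thompson}.

\begin{que}
Is there a group in $\ms{A}$ with a torsion-free compact open subgroup but no lattice?
\end{que}

\begin{que}
Which discrete groups in $\ms{C}$ are lattices in non-discrete groups in $\ms{C}$?
\end{que}

\end{document}
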